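# Optimal spectrum estimation of density operators by counting alkaline-earth atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The empirical Young diagram measurement on $n$ copies of a $d$-dimensional density matrix can be carried out by counting atoms. We prove that one chirped global pulse of polynomial duration, applied to fermionic alkaline-earth atoms, excites as many atoms as there are boxes in the first row of their Young diagram. Repeating it $d-1$ times gives spectrum estimation with the optimal number of copies, without addressing, ancillas or feedback. Single-atom measurements on the extracted atoms then give sample-optimal tomography. With $d$ addressable probe atoms, Ramsey spectroscopy measures the diagram with zero error, in a total dark time bounded independently of $n$.

---

All the information that $\rho^{\otimes n}$ carries about the spectrum of $\rho$ is contained in the outcome of the empirical Young diagram (EYD) measurement, also called weak Schur sampling [1,2]. The normalized row lengths estimate the spectrum to total variation distance $\epsilon$ from $O(d^2/\epsilon^2)$ copies [2]. Better estimators exist [3]. Bakshi, Singh and Tan [4] reach success probability $0.99$ with

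$$
n=O\!\left(d^2\min\{(\epsilon\log d)^{-4},(\epsilon\log d)^{-2}\}\right),\tag{1}
$$

which matches the lower bound of Wang [5] for arbitrary measurements.

The known ways to perform the EYD measurement for general $d$ need control of the individual copies. Besides Schur-transform circuits [6], they include two recent schemes that repeatedly extract a largest antisymmetric subset, using $\tilde O(n\min\{n,d\}^3)$ swap tests [7] or $\tilde O(n^2d)$ controlled swaps [8]. Both use feedback and a number of measurements that grows at least linearly with $n$. Beverland *et al.* [9] instead proposed global Ramsey spectroscopy of alkaline-earth atoms. They showed that the mean signal approaches a known function of the spectrum. Their protocol does not return the Young diagram, uses fresh atoms for each dark time, and comes with no bound like Eq. (1). In this Letter we show that global pulses suffice for the EYD measurement itself, with a number of readouts that is independent of $n$ and minimal.

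We work in the model of Ref. [9]. Each of $n\ge2$ atoms occupies its own orbital of a square well, stores $\rho$ in its nuclear spin, and starts in the electronic state $g$. Let $s_{jk}$ exchange two nuclear spins, and for a set $A$ of atoms put $\mathcal C_A=\sum_{j<k\in A}(1-s_{jk})$. Write $E$ for the set of atoms in the clock state $e$, $\bar E$ for its complement, and $n_e=|E|$. With $S_x=\frac12\sum_j(\sigma^j_{eg}+\sigma^j_{ge})$, the Hamiltonian is

$$
H=U\,\mathcal C_{\bar E}+W\,\mathcal C_E-\delta\,n_e+\Omega S_x,\qquad U>0. \tag{2}
$$

Reference [9] switches off the $e$-$e$ interaction $W$. We make it large, so that only a set of atoms with a totally symmetric nuclear state can be excited. (We explain below how to obtain the same effect at $W=0$.)

The pulse is a linear chirp, in which $x=-\delta/U$ rises from $-1$ to $2n-1$ in a time $T$. The Rabi frequency is $\Omega_0=U/(4n^2)$ for $-\frac12\le x\le 2n-\frac32$. On the two remaining intervals it is ramped from and to zero with a fixed smooth monotone profile. After the pulse, the $e$ atoms are removed and counted. We do this $d-1$ times with the same pulse. The removed groups are clouds $1,\dots,d-1$, and the atoms left over are cloud $d$.

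**Result 1.** *There is an absolute constant $C$ such that the following holds for $0<\eta<1$, $W\ge4n^2U$ and $T\ge Cn^8/(U\sqrt\eta)$. For every $d$ and every nuclear state with Young diagram $\lambda$, with probability at least $1-\eta$, each cloud $i$ contains exactly $\lambda_i$ atoms and is totally symmetric. Consequently the $d-1$ counts achieve Eq. (1), with success probability $0.99-\eta$.*

The time can be made independent of $n$ if a few extra atoms can be addressed.

**Result 2.** *Let $W=0$, and add $d$ probe atoms in a nuclear $SU(d)$ singlet. Suppose that their electronic states can be pulsed and read out individually without disturbing the nuclei. Then $(d-1)\lceil\log_2(n+d)\rceil$ Ramsey sequences on the probes perform the EYD measurement with zero error. The total dark time is less than $2\pi(d-1)/U$.*

The clouds of Result 1 also retain the eigenvectors of $\rho$. Full tomography was posed as an open problem in Ref. [9].

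**Result 3.** *Let $\rho$ have rank at most $r$. After the protocol of Result 1, measure each nuclear spin separately in an independent Haar-random basis. Then $n=O(rd/\epsilon^2)$ copies determine $\rho$ to trace distance $\epsilon$, with probability $0.99-O(\sqrt\eta)$.*

This is the optimal rate for arbitrary measurements [10]. Without the pulses, single-atom measurements need $\Omega(d^3/\epsilon^2)$ copies at full rank [11].

Two cases illustrate Result 1. If $\rho$ is pure, the atoms do not interact, and ordinary adiabatic passage excites all of them at $x=0$. For two atoms in an antisymmetric nuclear state, one is excited at $x=2$ and the other is blockaded, which gives $\lambda=(1,1)$.

*EYD spectrum estimation.*—The content of a box is its column index minus its row index. We use three standard facts [12].

(a) *Schur–Weyl duality.* The nuclear Hilbert space is $\bigoplus_\lambda\mathcal H_\lambda$ with $\mathcal H_\lambda=V_\lambda\otimes S^\lambda$. Here $V_\lambda$ is an irrep of $U(d)$, and $S^\lambda$ is an irrep of $S_n$ of dimension $f^\lambda$. The EYD measurement consists of the projectors $\Pi^\lambda$ onto the $\mathcal H_\lambda$.

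(b) *Jucys–Murphy elements.* The operators $X_k=\sum_{j<k}s_{jk}$ are diagonal in the basis of standard Young tableaux. The eigenvalue of $X_k$ is the content of the box holding $k$. Hence, on a set of atoms with diagram $\nu$,

$$
\mathcal C=\binom{|\nu|}{2}-\sum_{\square\in\nu}\mathrm{content}(\square).\tag{3}
$$

This is a nonnegative integer, and it vanishes only on totally symmetric states.

(c) *Pieri's rule.* Let $P_E$ symmetrize the nuclear spins in $E$. Under permutations of $\bar E$, the space $P_ES^\lambda$ is the sum of one copy of each $S^\nu$ for which $\nu$ is $\lambda$ with $|E|$ boxes removed, no two from the same column. Thus a symmetric set has at most $\lambda_1$ atoms. If it has exactly $\lambda_1$, the other atoms have diagram $(\lambda_2,\lambda_3,\dots)$.

Averaging any spectrum estimator over rotations and permutations does not lower its worst-case success probability. By (a), the averaged measurement operators are nonnegative combinations of the $\Pi^\lambda$. So Eq. (1) is attained by classical processing of $\lambda$, as is the optimal rate for any other spectral quantity, such as the purity or the entropy [2].

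The numbers of readouts in Results 1 and 2 are optimal for fixed $d$ and large $n$. There are at least $\binom{n+d-1}{d-1}/d!$ diagrams, while $R$ atom counts have at most $(n+1)^R$ outcomes. Identifying every diagram with probability $2/3$ therefore needs $R\ge d-1$ counts. For the same reason it needs $(d-1)\log_2n-O(1)$ binary readouts, which Result 2 matches to leading order.

*Adiabatic solution.*—Removing one row at a time is the row analogue of the column recursion of Refs. [7,8], and interaction blockade is a familiar tool for cold atoms [13]. What must be proved is that one fixed pulse finds a largest symmetric subset for every $\lambda$.

Consider a round that starts with $m\le n$ atoms, whose diagram we again call $\lambda$, and set $U=1$. The evolution takes $|g\cdots g\rangle|\phi\rangle$ to $\sum_E|E\rangle A_E|\phi\rangle$. The operators $A_E$ act on $S^\lambda$ and obey $A_{\pi E}=\pi A_E\pi^{-1}$ for every permutation $\pi$. Such families form a Hilbert space $\mathcal M_\lambda$, with

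$$
\langle A,A'\rangle=\frac1{f^\lambda}\sum_E\mathrm{Tr}(A_E^\dagger A'_E),
$$

on which $H$ acts as a Hermitian operator. Schur's lemma gives $\sum_EA_E^\dagger A'_E=\langle A,A'\rangle\mathbb 1$. Probabilities computed in $\mathcal M_\lambda$ therefore apply to every input, including one entangled with earlier clouds.

Let $\lambda$ have $N=\lambda_1$ columns, of heights $h_1\ge\dots\ge h_N$. The bottom box of column $j$ has content $c_j=j-h_j$. Call a set $J$ of columns *allowed* if removing their bottom boxes leaves a diagram $\nu$. Let $P$ project onto the families with $A_E=P_EA_E$. By (c) and Schur's lemma, its range has an orthonormal basis $|J\rangle$ labeled by the allowed sets. For $|J|=k$, this family is

$$
A_E=\left[\frac{f^\lambda}{\binom mk f^\nu}\right]^{1/2}P_E\,\Pi^\nu_{\bar E}\quad\text{if }|E|=k,\tag{4}
$$

and $A_E=0$ otherwise. The initial state is $J=\emptyset$, and the target is $J=\{1,\dots,N\}$.

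Let $\mathrm{inv}(J)$ count the pairs $j<i\le N$ with $j\in J$ and $i\notin J$. Then $\sum_{j\in J}j=kN-\binom k2-\mathrm{inv}(J)$. By Eq. (3), the energy of $|J\rangle$ at $\Omega=0$, relative to that of $|\emptyset\rangle$, is

$$
\sum_{j\in J}(x-\omega_j)-\mathrm{inv}(J),\qquad \omega_j=m-N+h_j-1.\tag{5}
$$

The integers $\omega_j$ lie in $[0,2n-2]$ and do not increase with $j$. Equation (5) is therefore maximized by $J=\{j:\omega_j<x\}$, which has no inversions. During the chirp this set grows from $\emptyset$ to the target. We follow the corresponding eigenvalue of $H$.

Let $\omega$ be an integer nearest to $x$, and suppose that $a$ columns have $\omega_j=\omega$. Define the *ladder* to be the sets with no inversions that contain every column with $\omega_j<\omega$ and none with $\omega_j>\omega$. They are labeled by the number $\kappa=0,\dots,a$ of resonant columns they contain. Any other set has an inversion or misplaces a column with $|x-\omega_j|\ge\frac12$. It therefore lies at least $\frac12$ below the maximum of Eq. (5).

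The drive couples $\kappa$ to $\kappa+1$ with amplitude $\Omega\sigma_\kappa/2$. If this step adds column $j=N-k$, then (Sec. S1)

$$
\sigma_\kappa^2=\frac{k+h_j}{k+1}\prod_{i\ne j}\left(1+\frac1{|c_i-c_j|}\right).\tag{6}
$$

In Sec. S2 we show that the gap below the top eigenvalue of the ladder is at least that of a single driven atom, $\sqrt{\Omega^2+(x-\omega)^2}$. Including all other states (Sec. S3), the eigenvalue we follow is simple and is separated from the rest of the spectrum on $\mathcal M_\lambda$ by

$$
\Delta\ge\min\left\{\tfrac18,\ \tfrac12\sqrt{\Omega^2+\min\nolimits_j(x-\omega_j)^2}\right\}.\tag{7}
$$

For a simple eigenvalue of a twice continuously differentiable Hamiltonian, Theorem 3 of Ref. [14] bounds the norm of the component that leaves the eigenstate. With primes denoting $\partial_x$, the bound is

$$
\frac{2n}{T}\left[\sum_{\rm ends}\frac{\|H'\|}{\Delta^2}+\int\left(\frac{\|H''\|}{\Delta^2}+\frac{7\|H'\|^2}{\Delta^3}\right)dx\right].\tag{8}
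$$

Here $\|H'\|=O(n)$. The derivative $H''$ is nonzero only on the ramps, where $\|H''\|=O(1)$ and $\Delta\ge\frac18$. There are at most $\sqrt{2n}$ distinct column heights, and each contributes $O(\Omega_0^{-2})=O(n^4)$ to $\int\Delta^{-3}dx$. The rest of the chirp contributes $O(n)$. So Eq. (8) is $O(n^{15/2}/T)$, and the round fails with probability $O(n^{15}/T^2)$.

After a successful round, the remaining atoms have diagram $(\lambda_2,\lambda_3,\dots)$ by (c). The projector that tests for success commutes with all later rounds. A union bound over at most $n$ nonempty rounds gives a failure probability $O(n^{16}/T^2)\le\eta$. Every operation commutes with the $\Pi^\lambda$, so on $\rho^{\otimes n}$ the counts are within total variation distance $\eta$ of the EYD outcome. This proves Result 1.

*Ramsey solution.*—Label the probes $n+1,\dots,n+d$ and start them in $e$, where they do not interact. Their singlet transforms as the determinant of $U(d)$. If the sample has diagram $\lambda$, the combined system therefore has diagram $(\lambda_1+1,\dots,\lambda_d+1)$. By (b), measuring $X_{n+1},\dots,X_{n+d}$ returns the distinct numbers

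$$
\lambda_i+1-i,\qquad i=1,\dots,d,\tag{9}
$$

in some order. Sorting them gives $\lambda$. Their sum is $n-\binom d2$, so $d-1$ of them suffice.

To measure $X_l$, keep atoms $1,\dots,l-1$ in $g$ and the later probes in $e$. Apply pulses of area $\pi/2$ and $-\pi/2$ to probe $l$, separated by a dark time $\tau$. As in Ref. [9], pulses are treated as instantaneous. The dark Hamiltonian conserves every $X_k$, and the probe flips with probability

$$
\sin^2\frac{[U(l-1-X_l)+\delta]\,\tau}{2}.
$$

By Eq. (9), $Z=X_l+d-1$ lies in $\{0,\dots,n+d-1\}$. We read its bits by iterative phase estimation [15]. Once $z_b=Z\bmod2^b$ is known, choose $\tau=\pi/(2^bU)$ and $\delta=U(z_b-l-d+2)$. The flip probability becomes $\sin^2[\pi(Z-z_b)/2^{b+1}]$, which equals the next bit of $Z$. The $\lceil\log_2(n+d)\rceil$ dark times sum to less than $2\pi/U$. We then put probe $l$ in $g$ and move to the next one. This proves Result 2.

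*Tomography.*—The pulses do not act on $V_\lambda$. By iterating (c), success leaves $S^\lambda$ in its unique state that is symmetric within each cloud. We analyze the ideal protocol, which always succeeds. The actual output is within trace distance $O(\sqrt\eta)$ of the ideal one, because it passes a projective test of success with probability $1-\eta$.

We treat each cloud as if it held copies of a pure state. Debiasing a pure-state estimator and extending it by linearity follows Refs. [16].

For a cloud of $L$ atoms with outcomes $|v_j\rangle$, let $|\hat u\rangle$ be the top eigenvector of $\sum_j|v_j\rangle\langle v_j|$. Guţă *et al.* [17] show that the linear-inversion estimate from these outcomes has operator-norm error at least $t\in[0,1]$ with probability at most $2e^{c_1d-c_2Lt^2}$, for absolute constants $c_1,c_2>0$. On $|u\rangle^{\otimes L}$, an error $t$ gives $\hat u$ an infidelity of at most $\min\{1,4t^2\}$. The mean infidelity is therefore at most $c_0d/L$, with $c_0$ absolute. By covariance,

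$$
\mathbb E\,|\hat u\rangle\langle\hat u|=\alpha_L|u\rangle\langle u|+(1-\alpha_L)\frac{\mathbb 1}{d},\qquad 0\le1-\alpha_L\le\frac{2c_0d}{L}.
$$

Call a cloud *long* if $L\ge4c_0d$, so that $\alpha_L\ge\frac12$. For a long cloud $i$, with $L=\lambda_i$, define

$$
Y_i=L\left[\frac{\mathbb 1}d+\frac{|\hat u\rangle\langle\hat u|-\mathbb 1/d}{\alpha_L}\right],\qquad \mathrm{Tr}\,Y_i^2\le\frac{L^2}{\alpha_L^2}\le L^2+12c_0dL.\tag{10}
$$

On $|u\rangle^{\otimes L}$ its mean is $L|u\rangle\langle u|$. The operators $|u\rangle\langle u|^{\otimes L}$ span all operators on the symmetric subspace. Hence, on any symmetric cloud, the mean of $\mathrm{Tr}(OY_i)$ is represented by the observable $\sum_jO_j$. For two different clouds, $\mathbb E\,\mathrm{Tr}(Y_iY_{i'})$ is then the expectation of $\sum s_{jk}$, with $j$ in one cloud and $k$ in the other.

Suppose that clouds $1,\dots,q$ are long, and let $Y=\sum_{i\le q}Y_i$. Their joint diagram is contained in $\lambda$, has at most $q$ rows, and has $\lambda_1+\dots+\lambda_q$ boxes. It is therefore $(\lambda_1,\dots,\lambda_q)$. By (b), the cross terms in $\mathbb E\,\mathrm{Tr}\,Y^2$ at fixed $\lambda$ sum to

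$$
\sum_{i\le q}\left[\lambda_i(\lambda_i-2i+1)-\lambda_i(\lambda_i-1)\right]\le0.
$$

Also $\mathbb E\sum_i\lambda_i(\lambda_i-2i+1)=\langle\sum_{j\ne k}s_{jk}\rangle=n(n-1)\mathrm{Tr}\rho^2$. With Eq. (10), this gives

$$
\mathbb E\,\mathrm{Tr}\,Y^2\le n^2\,\mathrm{Tr}\rho^2+(2+12c_0)\,dn.
$$

The short clouds together have highest weight $(\lambda_{q+1},\lambda_{q+2},\dots)$. Fewer than $4c_0d$ of their atoms can thus occupy any one nuclear state. The sum $B$ of their single-atom density matrices, averaged over outcomes, obeys $0\le B\le4c_0d\,\mathbb 1$. Collective one-body operators are conserved, so $\mathbb EY=n\rho-B$. Therefore

$$
\mathbb E\,\|Y/n-\rho\|_2^2\le(2+20c_0)\,d/n.\tag{11}
$$

Output the density matrix $\tilde\rho$ of rank at most $r$ that is closest to $Y/n$ in Frobenius norm. Then $\|\tilde\rho-\rho\|_1\le2\sqrt{2r}\,\|Y/n-\rho\|_2$, and Markov's inequality proves Result 3.

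*Experimental considerations.*—State-dependent traps [18] allow $U$ and $W$ to be set separately and the $e$ cloud to be carried away. Like the main model of Ref. [9], Eq. (2) assumes frozen orbitals, a drive independent of nuclear spin, and negligible $e$-$g$ collisions.

Results 1 and 3 also hold, with polynomial overhead, for exactly the Hamiltonian of Ref. [9], which has only a $g$-$g$ interaction, say of strength $U_0$. Divide the chirp into slices of length $\Delta t$. In each slice apply a pulse of area $\Omega\Delta t$ and a dark time $U\Delta t/U_0$. Then apply a dark time $W\Delta t/U_0$ between global pulses of area $\pm\pi$, which exchange $E$ and $\bar E$. The detuning supplies the phase $e^{i\delta n_e\Delta t}$. All terms of $H$ and $\dot H$ have polynomially bounded norms, so the Lie–Trotter error is made small with polynomially many slices.

The duration in Result 1 is a worst-case guarantee whose exponent we have not optimized. Taken literally, it is far too long for present experiments. Result 2 is much faster. At the value $U\approx2\pi\times10$ Hz quoted in Ref. [9], it needs about $0.1$ s of dark time per row for any $n$. It does require electronic readout that preserves the nuclear spin, as proposed in Ref. [19]. Section S4 treats nonuniform couplings and $e$-$e$ loss.

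*Outlook.*—Global pulses and atom counting reach the optimal copy complexity of spectrum estimation, and adding single-atom readout reaches that of tomography. The savings over Refs. [6–8] are in control and in the number of measurements. We do not claim a smaller gate count. The main open question is whether global pulses alone can match the $n$-independent time of Result 2.

---

# Supplemental material

## S1. Evaluating the matrix elements

Let $J$ and $J'$ be allowed sets of sizes $k$ and $k+1$, with diagrams $\nu$ and $\nu'$. Put $l=m-k-1$ and $E'=\{l+1,\dots,m\}$. Let $\Pi^{\nu'}$ act on atoms $1,\dots,l$ and $\Pi^\nu$ on atoms $1,\dots,l+1$. The matrix element of $2S_x$ between the families in Eq. (4) is a sum of $\binom m{k+1}(k+1)$ equal terms, which gives

$$
\langle J'|2S_x|J\rangle=\sqrt{(k+1)(m-k)\frac{f^{\nu'}}{f^\nu}}\;\theta,\qquad
\theta=\frac{\mathrm{Tr}(P_{E'}\Pi^{\nu'}\Pi^\nu)}{f^{\nu'}}.\tag{S1}
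$$

This vanishes unless $\nu'\subset\nu$, so let $J'=J\cup\{j\}$. Then $\theta$ is the probability that $X_{l+1}=c_j$ in the state $P_{E'}\Pi^{\nu'}/f^{\nu'}$ on $S^\lambda$.

Write $s_i=s_{i,i+1}$, $R_i=(z-X_i)^{-1}$ and $\Phi_i=\prod_{l<i'<i}(1-R_{i'})$. The relation $s_iX_{i+1}=X_is_i+1$ implies $R_is_i=s_iR_{i+1}-R_iR_{i+1}$. For $l<i<m$, the exchange $s_i$ commutes with $\Phi_i$ and is absorbed by $P_{E'}$. Hence

$$
P_{E'}\Phi_iR_iP_{E'}=P_{E'}\Phi_iR_is_iP_{E'}=P_{E'}\Phi_{i+1}R_{i+1}P_{E'}.
$$

Since $\Phi_iR_i=\Phi_i-\Phi_{i+1}$, the sum of these $k+1$ equal operators telescopes:

$$
(k+1)P_{E'}R_{l+1}P_{E'}=P_{E'}(1-\Phi_{m+1})P_{E'}.
$$

On the range of $\Pi^{\nu'}$, the operator $\Phi_{m+1}$ is the scalar $\prod_{i\in J'}[1-(z-c_i)^{-1}]$. The $c_i$ are strictly increasing, so the residue at $z=c_j$ gives

$$
(k+1)\,\theta=\prod_{i\in J}\left(1+\frac1{c_i-c_j}\right).\tag{S2}
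$$

On the ladder, $J=\{j+1,\dots,N\}$. We use the dimension formula $f^\nu=|\nu|!\prod_{i<i'}(b_i-b_{i'})/\prod_ib_i!$, where $b_i$ is $N-i$ plus the height of column $i$ of $\nu$. Here $b_i=N-c_i$ for $i\le j$ and $b_i=N-c_i-1$ for $i>j$. Passing to $\nu'$ lowers $b_j=k+h_j$ by one, so

$$
(m-k)\frac{f^{\nu'}}{f^\nu}=(k+h_j)\prod_{i<j}\left(1+\frac1{c_j-c_i}\right)\prod_{i>j}\left(1+\frac1{c_i-c_j}\right)^{-1}.\tag{S3}
$$

Equations (S1)–(S3) give Eq. (6).

## S2. Gap of the ladder

Assume $a\ge1$, and set $\sigma_{-1}=\sigma_a=0$.

### A. Concavity of the couplings

We first prove that

$$
\sigma_{\kappa+1}^2-2\sigma_\kappa^2+\sigma_{\kappa-1}^2\le-2,\qquad 0\le\kappa<a.\tag{S4}
$$

Let $w\ge0$ be bounded and compactly supported on $[0,\infty)$, with $\int_0^sw\le s$ for every $s$. For $y>0$ define

$$
F_w(y)=y\exp\int_0^\infty\frac{w(s)}{y+s}\,ds.
$$

With $I_p=\int w(s)(y+s)^{-p}ds$, differentiation gives

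$$
\frac{F_w''}{F_w}=I_2^2-\frac{2I_2}y+2I_3=-2\int_0^\infty\frac{w(s)}{(y+s)^2}\int_0^s\frac{1-w(t)}{(y+t)^2}\,dt\,ds.
$$

The inner integral is nonnegative by integration by parts, because $\int_0^t(1-w)\ge0$ and $(y+t)^{-2}$ is positive and decreasing. So $F_w$ is concave. Since $F_w(y)\ge y$ for all $y$, concavity also forces $F_w'\ge1$.

Let the resonant columns be $j_0+1,\dots,j_0+a$. They have a common height $h$, and $K=N-j_0-a$ columns lie to their right. In Eq. (6), $k=K+\kappa$ and $j=j_0+a-\kappa$. Its product has three parts.

- The resonant columns contribute $(a-\kappa)(\kappa+1)$.
- For $i\le j_0$, we have $c_j-c_i=(a-\kappa)+g_i$, where the $g_i=j_0-i+h_i-h$ are distinct positive integers.
- For $i>j_0+a$, we have $c_i-c_j=(\kappa+1)+g_i$, where the $g_i=i-j_0-a-1+h-h_i$ are distinct positive integers.

Including the prefactor $(k+h)/(k+1)$, we obtain $\sigma_\kappa^2=F_{w_-}(a-\kappa)\,F_{w_+}(\kappa+1)$, with

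$$
w_-=\sum_{i\le j_0}\mathbf 1_{[g_i,g_i+1]},\qquad
w_+=\sum_{i>j_0+a}\mathbf 1_{[g_i,g_i+1]}+\mathbf 1_{[K,K+h-1]}.
$$

Both functions are admissible: $w_-\le1$ almost everywhere, and $\int_0^sw_+\le\min\{s,K\}+\max\{s-K,0\}=s$. As a function of real $\kappa\in(-1,a)$, the product has second derivative

$$
F''_{w_-}F_{w_+}+F_{w_-}F''_{w_+}-2F'_{w_-}F'_{w_+}\le-2.
$$

Its limits at the endpoints are nonnegative, and replacing them by zero can only lower the second differences. This proves Eq. (S4).

### B. From concavity to the gap

Up to a constant, the ladder Hamiltonian has diagonal entries $\mu\kappa$, with $\mu=x-\omega$, and off-diagonal entries $\Omega\sigma_\kappa/2$. At $\Omega=0$ its gap is $|\mu|$, so let $\Omega>0$. The top eigenvalue $\varepsilon\ge0$ is then simple and has a positive eigenvector $\psi$. Define

$$
B_\kappa=\frac{\Omega\sigma_\kappa\psi_{\kappa+1}}{2\psi_\kappa},\qquad
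D_\kappa=\frac{\Omega\sigma_{\kappa-1}\psi_{\kappa-1}}{2\psi_\kappa},
$$

with $B_a=D_0=0$. These satisfy

$$
B_\kappa+D_\kappa=\varepsilon-\mu\kappa,\qquad B_\kappa D_{\kappa+1}=\Omega^2\sigma_\kappa^2/4.\tag{S5}
$$

For $0\le\kappa<a$, put $\gamma_\kappa=B_\kappa-B_{\kappa+1}+D_{\kappa+1}-D_\kappa$, and let $\gamma=\min_\kappa\gamma_\kappa$.

The gap is at least $\gamma$, by the standard argument for birth–death chains [20]. Let $\phi$ be another eigenvector, with eigenvalue $\varepsilon-\Gamma$, and put $\xi_\kappa=\phi_{\kappa+1}/\psi_{\kappa+1}-\phi_\kappa/\psi_\kappa$. Then

$$
\Gamma\xi_\kappa=(B_\kappa+D_{\kappa+1})\xi_\kappa-B_{\kappa+1}\xi_{\kappa+1}-D_\kappa\xi_{\kappa-1}.
$$

At an index where $|\xi_\kappa|$ is largest, this gives $\Gamma\ge\gamma_\kappa\ge\gamma$.

It remains to bound $\gamma$. The first relation in Eq. (S5) gives $B_\kappa-B_{\kappa+1}=(\gamma_\kappa+\mu)/2$ and $D_{\kappa+1}-D_\kappa=(\gamma_\kappa-\mu)/2$. The second difference of the other relation is then

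$$
\frac{\Omega^2}2\left(\sigma_{\kappa+1}^2-2\sigma_\kappa^2+\sigma_{\kappa-1}^2\right)
=\mu^2-\gamma_\kappa^2+D_\kappa(\gamma_{\kappa-1}-\gamma_\kappa)+B_{\kappa+1}(\gamma_{\kappa+1}-\gamma_\kappa).
$$

Terms containing $D_0$ or $B_a$ are absent. At an index where $\gamma_\kappa$ is smallest, the last two terms are nonnegative. Equation (S4) therefore implies $\gamma^2\ge\mu^2+\Omega^2$.

To fix the sign, note that $\gamma$ is continuous in $\mu$ and never zero. As $\mu\to-\infty$, Eq. (S5) gives successively $D_a\to\infty$, $B_{a-1}\to0$, and so on down to $B_0\to0$. Then $\gamma_\kappa=2(B_\kappa-B_{\kappa+1})-\mu$ is positive. Hence $\gamma\ge\sqrt{\mu^2+\Omega^2}$ for every $\mu$.

## S3. Gap of the full Hamiltonian

We keep $U=1$. The drive $V=\Omega S_x$ obeys $\|V\|\le n\Omega/2\le\frac1{16}$ and $4\|V\|^2\le\Omega/4$. For any projector $Q$, the Cauchy–Schwarz inequality gives

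$$
\pm\left(QVQ^\perp+Q^\perp VQ\right)\le\tfrac\Omega4\,Q+\tfrac14\,Q^\perp.\tag{S6}
$$

Now let $Q$ project onto the ladder. Let $\varepsilon_*$ be the top eigenvalue of $QHQ$ on the ladder, and put $G=\sqrt{\Omega^2+(x-\omega)^2}$. The ladder contains a maximizer of Eq. (5). Every $|J\rangle$ outside it therefore has undriven energy at most $\varepsilon_*-\frac12$. Applying Eq. (S6) within the range of $P$ gives

$$
PHP\le\left(QHQ+\tfrac\Omega4Q\right)+\left(\varepsilon_*-\tfrac3{16}\right)(P-Q).
$$

On this range, the largest eigenvalue of $PHP$ is at least $\varepsilon_*$. By Sec. S2, the second largest is at most $\varepsilon_*-\min\{G-\frac\Omega4,\frac3{16}\}$. If $a=0$, the first entry of the minimum is absent.

Undriven energies in the range of $P$ are at most $n(n-1)+(2n-1)n=3n^2-2n$. Those in its complement are at least $W-n\ge4n^2-n$. Equation (S6) also gives

$$
H\ge\left(PHP-\tfrac\Omega4P\right)+\left(P^\perp HP^\perp-\tfrac14P^\perp\right),
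$$

and the second block lies more than $1$ above the spectrum of $PHP$.

Order the eigenvalues of $H$ on $\mathcal M_\lambda$ as $\varepsilon_1\le\varepsilon_2\le\cdots$, and let $M=\operatorname{rank}P$. The last inequality gives $\varepsilon_M\ge\varepsilon_*-\Omega/4$. By Cauchy interlacing, $\varepsilon_M$ and $\varepsilon_{M-1}$ are at most the largest and second largest eigenvalues of $PHP$. Hence $\varepsilon_{M+1}-\varepsilon_M>1$ whenever $\varepsilon_{M+1}$ exists, and

$$
\varepsilon_M-\varepsilon_{M-1}\ge\min\left\{G-\tfrac\Omega2,\ \tfrac3{16}-\tfrac\Omega4\right\}\ge\min\left\{\tfrac G2,\tfrac18\right\}.
$$

If $a=0$ the bound is $\frac18$, and otherwise $|x-\omega|=\min_j|x-\omega_j|$. This proves Eq. (7). At the two ends of the chirp $\Omega=0$, and the eigenvector of $\varepsilon_M$ is the initial state and the target, respectively.

## S4. Effects of imperfections

First let the $e$-$e$ couplings be nonuniform and lossy. As long as no atom is lost, the evolution is generated by $H_1+\mathcal W$, where $H_1$ is Eq. (2) at $W=0$ and

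$$
\mathcal W=\sum_{j<k\in E}W_{jk}(1-s_{jk}),\qquad \mathrm{Re}\,W_{jk}\ge0,\quad\mathrm{Im}\,W_{jk}\le0,\quad|W_{jk}|\ge W.
$$

Symmetric states are dark to $s$-wave loss [21], and strong loss acts as a blockade [18]. To quantify this, write $P=\sum_E|E\rangle\langle E|P_E$ on the physical Hilbert space. Then $\mathcal WP=P\mathcal W=0$. On the complement, the Hermitian part of $e^{i\pi/4}\mathcal W$ is at least $W/\sqrt2$, so $\|\mathcal W^{-1}\|\le\sqrt2/W$ there.

Let $\psi(t)$ evolve under $PH_1P$, and put $\chi=\Omega\,\mathcal W^{-1}P^\perp S_x\psi$. This vector vanishes at both ends of the pulse, and

$$
(i\partial_t-H_1-\mathcal W)(\psi-\chi)=H_1\chi-i\dot\chi.
$$

The true evolution is a contraction. Its final state therefore differs from $\psi(T)$ in norm by at most

$$
\frac nW\int_0^T\left(|\dot\Omega|+2\Omega\|H_1\|\right)dt.\tag{S7}
$$

Taking uniform real couplings $W\to\infty$ shows that $\psi$ obeys the bound of Result 1. Equation (S7) then extends Results 1 and 3 to all such $W_{jk}$, provided that $W/U$ exceeds a polynomial in $n$ and $1/\eta$.

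Finally, the square well can be dispensed with if the $g$ atoms are made noninteracting. At $U=0$ the blockaded Hamiltonian is $P(-\delta n_e+\Omega S_x)P$, whatever the shape of the trap. No factor in Eq. (S2) is negative. A factor could vanish only if $J$ contained column $j-1$ with $h_{j-1}=h_j$, which is impossible for an allowed set that omits $j$. Moreover, deleting the smallest element of an allowed set leaves it allowed, so the couplings connect all the states $|J\rangle$.

By the Perron–Frobenius theorem, the top eigenvalue is then simple for $\Omega>0$. A sufficiently slow sweep from $\delta>0$ to $\delta<0$, with $\Omega$ vanishing only at the ends, again extracts the first row. We do not claim a polynomial bound on the duration in this case.
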